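\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Dynamics and Spectral Decomposition of the Nonlinear\\ Ensemble Kalman Inversion in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
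\maketitle

\begin{abstract}
For linear forward maps, the ensemble Kalman inversion (EKI) converges to minimum-norm solutions. We determine its dynamics for a class of nonlinear maps and find a different outcome. The class consists of Lipschitz maps from a high-dimensional parameter to a fixed number of observations whose second derivative is small in operator norm. Their nonlinear part may carry any share of the prior variance of the data. We prove that the ensemble, which may be much smaller than the dimension, follows a closed differential equation determined by the covariances $S$ and $N$ of the linear and the nonlinear part. If these commute and $N>0$, we solve this equation and prove, for EKI with and without perturbed observations, that it describes the ensemble up to $t=\infty$. The ensemble then stops without fitting the data. In a direction with eigenvalues $s$ and $\nu$, naive EKI retains the fraction $\nu/(s+\nu)$ of its mean residual, and stochastic EKI retains $e^{-s/\nu}$. Nevertheless, the finite-dimensional linear marginals of the final naive ensemble are asymptotically those of the zero-noise posterior, whereas those of the minimum-norm solutions are not. We also treat the discrete iteration with arbitrary fixed step size.
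\end{abstract}

\tableofcontents

\section{Introduction}

We consider the nonlinear inverse problem
\begin{equation}
y=G(u)+\eps,\qquad \eps\sim\cN(0,\Gamma),
\end{equation}
with data $y\in\R^m$ and a Gaussian prior on the unknown $u\in\R^n$. The methods below commute with affine changes of coordinates. We therefore take the prior to be $\cN(0,I)$ and $\Gamma=I$.

Throughout, $|\cdot|$ is the Euclidean or Frobenius norm. For families $a=(a^j)_{j=1}^J$ and $b=(b^j)_{j=1}^J$ we write
\[
\bar a=\frac1J\sum_ja^j,\qquad \|a\|_q=\Big(\frac1J\sum_j|a^j|^q\Big)^{1/q},\qquad
\cov(a,b)=\frac1J\sum_j(a^j-\bar a)(b^j-\bar b)^T .
\]
The covariance of a random vector is denoted by $\Cov$.

\paragraph{Continuous EKI}
The method of Iglesias, Law and Stuart \cite{ILS}, in the continuous-time form of \cite{SS}, starts from $J$ independent prior samples $u_0^j$ and evolves them by
\begin{equation}\label{eq:eki}
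\dd u^j=K\,\dd\xi^j,\qquad \dd\xi^j=-r^j\,\dd t+\sigma\,\dd W^j,\qquad r^j=G(u^j)-y,\qquad K=\cov(u,r).
\end{equation}
The $W^j$ are independent Brownian motions in $\R^m$. The choice $\sigma=0$ is \emph{naive EKI}, and $\sigma=1$ is \emph{stochastic EKI}. We allow $0\le\sigma^2<2$ and put $\alpha=2-\sigma^2$.

\paragraph{Earlier work}
For linear $G$, Bungert and Wacker \cite{BW} solved the naive and the mean-field dynamics in closed form, with $\alpha$ as a unifying parameter. Each naive particle converges to the least-squares solution nearest to its starting point. The limit of the mean is the same for both variants. See \cite{SS,BSWW19,QB} for further linear theory. The outlook of \cite{BW} asks for an analysis of stochastic finite ensembles, of nonlinear forward maps, and of time discretizations.

For nonlinear $G$, the continuous-time and mean-field limits have been studied on bounded time intervals \cite{BSWW22,DL}, and the Kalman update is known not to reproduce the posterior in general \cite{ESS}. Long-time convergence has been proved with Tikhonov regularization and a strongly convex objective \cite{Wei}, and with covariance inflation \cite{CT}. Recent modifications add dropout or inertia \cite{CHMW,HPV}. The analyses in \cite{Wei,CT} rest on a small ensemble spread, which makes $K$ a preconditioned derivative. When there are few observations and the method is left unmodified, the ensemble keeps its prior spread in most directions, and this approach is unavailable. We know of no earlier identification of the long-time limit in that situation. There is numerical evidence that perturbing the data helps in nonlinear problems (see \cite{ILS} and the discussion in \cite{QB}).

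\paragraph{Nonlinear forward maps in high dimension}
Let $u\sim\cN(0,I)$ and $A=\E\,DG(u)$. Gaussian integration by parts gives $\E[uG(u)^T]=A^T$. Hence the \emph{linear part} $Au$ and the \emph{nonlinear part} $G(u)-Au$ are uncorrelated. We study sequences of problems with $n\to\infty$ and $m$ fixed, and suppress the index $n$.

\begin{assumption}\label{ass}
We have $G\in C^2(\R^n;\R^m)$. There are constants $L,\eta>0$ and a sequence $\delta=\delta_n\to0$ such that
\begin{gather}
|DG(u)v|\le L|v|,\qquad |D^2G(u)[v,w]|\le\delta|v||w|\qquad\text{for all }u,v,w,\label{eq:der}\\
AA^T\to S,\qquad \Cov(G(u)-Au)\to N,\qquad \E G(u)-y\to\rho,\label{eq:lim}\\
J\ge\min\{n,(\sqrt n+\delta n)^{1+\eta}\}.\label{eq:J}
\end{gather}
\end{assumption}

If \eqref{eq:der} holds and $\E G(u)-y$ is bounded, then \eqref{eq:lim} holds along a subsequence. The assumption does not make $G$ close to linear, because the prior has radius $\sqrt n$. For $\delta=O(n^{-1/2})$, any power $J=n^\beta$ with $\beta>1/2$ is admissible. There is no upper bound on $J$.

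\begin{example}[pointwise nonlinearities]\label{ex:point}
Let $G(u)=Bf(u)$, where $f$ acts on each coordinate and $f',f''$ are bounded. Suppose that $BB^T\to B_\infty>0$ and that the largest column norm of $B$ tends to zero. Then \eqref{eq:der} holds, and
\[
S=(\E f')^2B_\infty,\qquad N=\big(\operatorname{Var}f-(\E f')^2\big)B_\infty .
\]
Here $N>0$ unless $f$ is affine. This covers spatial averages of a transformed field, as in smoothed level-set parametrizations. It also covers pressure measurements for one-dimensional Darcy flow with prescribed flux, where $f$ is the reciprocal permeability.
\end{example}

\begin{example}[Darcy flow]
Divide a smooth bounded domain into $n$ cells of volume $O(1/n)$. Let the permeability be $a=f(u_i)\in[a_-,a_+]$ on cell $i$, with $a_->0$ and $f',f''$ bounded. For bounded $g_0,\dots,g_m$, let $p_l\in H_0^1$ solve $-\operatorname{div}(a\nabla p_l)=g_l$, and set $G_l=\sqrt n\int g_lp_0$. The factor $\sqrt n$ only rescales time in \eqref{eq:eki}. Identify $v\in\R^n$ with a piecewise constant function. Differentiation and the energy estimate give
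\[
|DG_lv|\le C\sqrt n\,\|v\|_{L^2}\|\nabla p_0\|_{L^4}\|\nabla p_l\|_{L^4},\qquad
|D^2G_l[v,v]|\le C\sqrt n\,\|v\nabla p_0\|_{L^2}\|v\nabla p_l\|_{L^2}.
\]
Fix $q>4$. If $a_+/a_-$ is below a threshold depending on $q$ and the domain, the $\nabla p_l$ are uniformly bounded in $L^q$ \cite{Mey}. H\"older's inequality on each cell then gives \eqref{eq:der} with $\delta=O(n^{2/q-1/2})$.
\end{example}

\paragraph{A unified limit system}
We will show that $\hat k=AK$ and $\hat V=\cov(r,r)$ follow the $m\times m$ system
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot k&=-kH,\qquad H:=V+(\alpha-1)k^T, & k(0)&=S,\\
\dot V&=-kV-Vk^T+\sigma^2kk^T, & V(0)&=S+N.
\end{aligned}
\end{equation}
We also need the fundamental solutions
\begin{equation}\label{eq:fund}
\dot\Phi=-k\Phi,\qquad \dot X=-XH,\qquad \Phi(0)=X(0)=I,
\end{equation}
and note that $k=SX$. For $N=0$ we have $k=V$, and \eqref{eq:ode} becomes the Riccati equation $\dot V=-\alpha V^2$ of \cite{BW}.

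The mechanism behind \eqref{eq:ode} is as follows. EKI moves a particle in very few directions, so the nonlinear part of its output stays almost constant. The linear parts adjust until the parameters are uncorrelated with the residuals. At that point $K$ vanishes, although the residuals do not.

\paragraph{Contributions of this article}
\begin{itemize}
\item Theorems \ref{thm:limit} and \ref{thm:spectral}: the asymptotics of \eqref{eq:ode} and, for commuting $S$ and $N$, its \textbf{spectral decomposition and explicit limit}.
\item Theorem \ref{thm:main} and Corollary \ref{cor:misfit}: the \textbf{dynamics of finite nonlinear ensembles}, up to $t=\infty$ whenever the limit system stalls. In the commuting case with $N>0$, neither naive nor stochastic EKI fits the data, however weak the nonlinearity and however large the ensemble. There is a sharp threshold in $\sigma$ for the limit system to fit the data.
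\item Theorem \ref{thm:post} and Proposition \ref{prop:opt}: \textbf{naive EKI recovers the linear marginals of the zero-noise posterior}. Stochastic EKI and the minimum-norm solutions do not.
\item Theorem \ref{thm:disc}: stalling of the \textbf{discrete iteration} for every fixed step size.
\end{itemize}

Several ingredients have precedents. Splitting a map into a regression and an uncorrelated remainder is the statistical linearization of filtering theory \cite{LBS}. Evensen \cite{Eve} pointed out that iterative smoothers have to update model errors along with the parameters, and our nonlinear part acts as a model error that is not updated. Condition \eqref{eq:der} appears in Chatterjee's central limit theorem \cite{Cha} and in the theory of wide neural networks \cite{LZB}.

\section{Spectral decomposition of the limit system}

We first study \eqref{eq:ode} for arbitrary symmetric $S,N\ge0$ and $0<\alpha\le2$.

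\begin{theorem}[limit dynamics]\label{thm:limit}
System \eqref{eq:ode} has a global solution, with $k(t)\to0$ and $V(t)\to V_\infty$, where $N-S\le V_\infty\le N$. We say that the system \emph{stalls} if $V_\infty>0$.
\begin{itemize}
\item Stalling is an open condition on $(S,N,\alpha)$. It holds whenever $S<N$.
\item If the system stalls, then $k$ and $X$ decay exponentially and $\Phi(t)$ has an invertible limit $\Phi_\infty$.
\item If it stalls and $\alpha=2$, then
\begin{equation}\label{eq:naive}
\Phi_\infty=N(S+N)^{-1},\qquad \int_0^\infty X\Phi\,\dd t=(S+N)^{-1}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
On the maximal interval of existence, $\frac{\dd}{\dd t}(V-k)=-(V-k)k^T$. Therefore
\begin{equation}\label{eq:Vk}
V-k=N\Phi^T.
\end{equation}
Take independent $a_0\sim\cN(0,S)$, $a^\perp\sim\cN(0,N)$ and a Brownian motion $W$. Let $\dd g=-kg\,\dd t+\sigma k\,\dd W$ with $g(0)=a_0+a^\perp$, and put $a=g-a^\perp$. Then $\Cov(g)=V$, since both solve the same linear equation. Also $\E[a^\perp g^T]=N\Phi^T$, so $\E[ag^T]=k$ by \eqref{eq:Vk}. It follows that
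\begin{equation}\label{eq:cova}
\Cov(a)=N-(V-k-k^T),\qquad \frac{\dd}{\dd t}\Cov(a)=-\alpha kk^T.
\end{equation}
Thus $0\le\Cov(a)\le S$. Consequently $V$ and $k$ are bounded and the solution is global. Moreover $\int_0^\infty|k|^2\dd t<\infty$ and $\dot k$ is bounded, so $k\to0$.

By \eqref{eq:cova}, $V-k-k^T$ increases from $N-S$ to a limit $V_\infty\le N$. Hence the system stalls exactly when this matrix is positive definite at some finite time, which is an open condition. In that case $H\to V_\infty>0$. So $X$ and $k=SX$ decay exponentially, and both $\Phi$ and $\Phi^{-1}$ converge.

Now let $\alpha=2$ and $V_0=S+N$. Then $V=\Phi V_0\Phi^T$, and \eqref{eq:Vk} reads $k=(\Phi V_0-N)\Phi^T$. Letting $t\to\infty$ gives $\Phi_\infty$. Put $Z(t)=\int_0^tX\Phi$. The matrix $X-(I-ZV_0)\Phi^T$ vanishes initially and solves $\dot Y=-Yk^T$, so it vanishes identically. Since $X\to0$, we get $Z(\infty)=V_0^{-1}$.
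\end{proof}

The matrices $S$ and $N$ commute if $m=1$, and in Example \ref{ex:point} for every $B$. They also commute for \emph{every} forward map if the weight $\Gamma$ is proportional to the prior covariance of $G(u)$, because then $S+N$ is a multiple of the identity.

\begin{theorem}[spectral decomposition]\label{thm:spectral}
Let $SN=NS$ and $N>0$. In a common orthonormal eigenbasis, with eigenvalues $s_i$ and $\nu_i$, the matrices $k,V,\Phi$ remain diagonal. Their entries satisfy
\begin{equation}\label{eq:scalar}
k_i=\varphi_i^\alpha\Big(s_i-\nu_i\int_{\varphi_i}^1x^{-\alpha}\dd x\Big),\qquad V_i=k_i+\nu_i\varphi_i,\qquad \dot\varphi_i=-k_i\varphi_i .
\end{equation}
The entry $\varphi_i$ decreases from $1$ to
\begin{equation}\label{eq:phi}
\varphi_i^\infty=\begin{cases}\big(1+(\alpha-1)s_i/\nu_i\big)_+^{1/(1-\alpha)},&\alpha\ne1,\\ e^{-s_i/\nu_i},&\alpha=1.\end{cases}
\end{equation}
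The system stalls if and only if $\sigma^2s_i<s_i+\nu_i$ for all $i$. In particular, it stalls for all $\sigma\le1$.
\end{theorem}

\begin{proof}
Diagonality follows from uniqueness. Drop the index. By \eqref{eq:Vk}, $V=k+\nu\varphi$, so $\dot k=-k(\alpha k+\nu\varphi)$. Hence
\[
\frac{\dd}{\dd t}\big(k\varphi^{-\alpha}\big)=-\nu k\varphi^{1-\alpha}=\nu\varphi^{-\alpha}\dot\varphi ,
\]
and integration gives \eqref{eq:scalar}. This is an autonomous scalar equation for $\varphi$. Its solution decreases to the root of $\int_\varphi^1x^{-\alpha}\dd x=s/\nu$ in $(0,1]$, or to zero if there is none. This proves \eqref{eq:phi}. Finally, $V_\infty=\nu\varphi^\infty$ is positive exactly when $(1-\alpha)s<\nu$.
\end{proof}

\begin{example}
In Example \ref{ex:point} take $f(x)=\operatorname{erf}(\beta x/\sqrt2)$. With $\varrho=\beta^2/(1+\beta^2)$ we have $(\E f')^2=2\varrho/\pi$ and $\operatorname{Var}f=(2/\pi)\arcsin\varrho$. The value $\beta=1$ parametrizes a uniform prior. There $\varphi^\infty=1-3/\pi\approx0.045$ for naive EKI, and $\varphi^\infty=e^{-3/(\pi-3)}<10^{-9}$ for stochastic EKI. In the level-set limit $\beta\to\infty$, the two values tend to about $0.36$ and $0.17$.
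\end{example}

\section{Particle dynamics}\label{sec:particles}

We now return to the ensemble \eqref{eq:eki}, which exists for all times by Lemma \ref{lem:ito}. With each particle we associate the linear equation
\begin{equation}\label{eq:zeta}
\dd\zeta^j=X\big(-(r_0^j+S\zeta^j)\,\dd t+\sigma\,\dd W^j\big),\qquad \zeta^j(0)=0 .
\end{equation}
The processes $\zeta^j$ are independent and take values in $\R^m$. In what follows, $P=P_n$ is any sequence of deterministic matrices with $n$ columns, a fixed number of rows and bounded norms.

\begin{theorem}[nonlinear EKI]\label{thm:main}
Let Assumption \ref{ass} hold. Let $T<\infty$, or let $T=\infty$ if \eqref{eq:ode} stalls. Then, in probability as $n\to\infty$,
\begin{gather}
\sup_{t<T}\big(|\hat k-k|+|\hat V-V|+|\bar r-\Phi\rho|\big)\to0,\label{eq:mom}\\
\sup_{t<T}\big(\|r-r_0-S\zeta\|_2+\|P(u-u_0-A^T\zeta)\|_2\big)\to0.\label{eq:part}
\end{gather}
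If \eqref{eq:ode} stalls, there is $c>0$, independent of $n$ and $J$, such that with probability tending to one $\sup_te^{ct}|K(t)|<\infty$ and every particle has a limit $u^j(\infty)$.
\end{theorem}

Since $\|r\|_2^2=|\bar r|^2+\tr\hat V$, Theorems \ref{thm:spectral} and \ref{thm:main} give the following.

\begin{corollary}[final misfit]\label{cor:misfit}
Suppose in addition that $SN=NS$ and $N>0$. Then, with the limit in $n$ taken in probability,
\[
\lim_{t\to\infty}\lim_{n\to\infty}\frac1J\sum_j|G(u^j(t))-y|^2=\sum_{i=1}^m\big((\varphi_i^\infty\rho_i)^2+\nu_i\varphi_i^\infty\big).
\]
This vanishes if and only if $\sigma^2s_i\ge s_i+\nu_i$ for all $i$. For $\sigma\le1$ it is positive, and it is also the limit in probability of the misfit of the final ensemble $u(\infty)$.
\end{corollary}

The rest of this section proves Theorem \ref{thm:main}. There are two obstacles. When $J\ll n$, the matrix $K$ is dominated by sampling error, so it cannot be compared in norm with a mean-field gain. Furthermore, an error of fixed size, however small, could accumulate over infinite time. We therefore bound every error by a multiple of a suitable norm of $K$, and show that this norm decays.

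\subsection{Ensemble coordinates}

Fix $p\ge2$ with $(1+\eta)(1-1/p)>1$, and put $\theta=1+n/J$. By \eqref{eq:J},
\begin{equation}\label{eq:small}
\delta\theta\to0,\qquad \theta/J\to0,\qquad \mathbf 1_{\{J<n\}}(\sqrt n+\delta n)J^{1/p-1}\to0 .
\end{equation}
As usual in the study of the subspace property \cite{ILS}, we expand the particles in the initial ensemble. For $a\in\R^J$ let $\cU a=\frac1J\sum_ia_iu_0^i$. Given the process $r$, let $x^j\in\R^J$ solve the linear system
\[
\dd x^j=\kappa\,\dd\xi^j,\qquad \kappa=\cov(x,r),\qquad x_i^j(0)=J\,\mathbf 1_{\{i=j\}},
\]
and set $w=x-x(0)$. Both $z=\cU x$ and $z=u$ solve
\begin{equation}\label{eq:passive}
\dd z^j=\kappa_z\,\dd\xi^j,\qquad \kappa_z=\cov(z,r),
\end{equation}
with the same initial value. Hence $u^j=u_0^j+\cU w^j$ and $K=\cU\kappa$. The families $Au$, $Pu$ and $x_i=(x_i^j)_j$ also solve \eqref{eq:passive}. For the last one, $\kappa_z$ is the $i$-th row $\kappa_i$ of $\kappa$, and for any family $v$,
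\begin{equation}\label{eq:split}
\cov(x_i,v)=(v^i-\bar v)^T+\cov(w_i,v).
\end{equation}
We measure the gain and the displacement by
\[
Q=\Big(\frac1J\sum_i|\kappa_i|^p\Big)^{1/p},\qquad Y=\Big(\frac1{J^2}\sum_{i,j}|w_i^j|^p\Big)^{1/p}.
\]

With $K_l$ the columns of $K$, define
\[
b^j=DG(u^j)K,\qquad \Xi^j=b^j-\hat k,\qquad \chi^j=\frac{\sigma^2}2\sum_{l=1}^mD^2G(u^j)[K_l,K_l],\qquad v^j=\chi^j-\Xi^jr^j .
\]
It\^o's formula gives
\begin{equation}\label{eq:dr}
\dd r^j=b^j\dd\xi^j+\chi^j\dd t=(-\hat kr^j+v^j)\,\dd t+\sigma b^j\dd W^j .
\end{equation}
Put $\hat H=\hat V+(\alpha-1)\hat k^T$. By Lemma \ref{lem:ito}, every solution of \eqref{eq:passive} satisfies
\begin{equation}\label{eq:dk}
\dd\kappa_z=(-\kappa_z\hat H+F_z)\,\dd t+\dd M_z,\qquad F_z=\cov(z,v)+\sigma^2\kappa_z(\bar\Xi-\bar b/J)^T .
\end{equation}
Here $M_z$ is a local martingale whose total quadratic variation has density $q_z^2$, with
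\begin{equation}\label{eq:qv}
q_z\le\frac{\sigma|\kappa_z|\,\|r\|_2}{\sqrt J}+\frac\sigma J\Big(\sum_j|z^j-\bar z|^2|b^j|^2\Big)^{1/2}.
\end{equation}

Finally, Lemma \ref{lem:init} provides a constant $C_0$ and numbers $\eps_n\to0$ such that, with probability tending to one, the following hold for all $a\in\R^J$:
\begin{gather}
|\cU a|^2\le C_0\theta\|a\|_2^2,\qquad \|r_0\|_{2p}+\|Au_0\|_2+\|Pu_0\|_2\le C_0,\label{eq:i1}\\
|\hat k(0)-S|+|\hat V(0)-S-N|+|PK(0)-PA^T|+|\bar r_0-\rho|\le\eps_n,\label{eq:i2}\\
\big\|\big((DG(u_0^j)-A)\,\cU a\big)_j\big\|_2\le\eps_n\|a\|_2,\qquad \max_j|DG(u_0^j)\,\cU a|\le C_0\|a\|_p.\label{eq:i3}
\end{gather}

\subsection{Proof of Theorem \ref{thm:main}}

Condition on an initial ensemble satisfying \eqref{eq:i1}--\eqref{eq:i3}. Choose $c>0$ and a bounded function $\lambda\ge0$ with
\begin{equation}\label{eq:coerc}
\tfrac12(H+H^T)\ge(4c-\lambda(t))I\quad\text{on }[0,T),\qquad \int_0^T\lambda\,\dd t<\infty .
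\end{equation}
This is trivial for $T<\infty$. For $T=\infty$ it follows from $H\to V_\infty>0$. In particular, $|X|+|k|\le Ce^{-ct}$ on $[0,T)$.

Let $\Delta=|\hat k-k|+|\hat V-V|$, so that $|\hat H-H|\le\Delta$. For large $R,R'$, let $\tau$ be the minimum of $T$ and the first time at which one of the following occurs:
\begin{equation}\label{eq:stop}
\text{(i) } Q\ge Re^{-ct},\qquad \text{(ii) } Y+\|r\|_{2p}\ge R',\qquad \text{(iii) } \Delta\ge c .
\end{equation}
Constants $C$ do not depend on $n,R,R'$, except as shown by subscripts. The symbol $o(1)$ denotes a deterministic null sequence that may depend on $R,R'$ but not on $t$. All estimates are for $t<\tau$ and for $n$ large in terms of $R,R'$.

We use the following consequence of the maximal inequality for nonnegative supermartingales. If an It\^o process $Z\ge0$ has drift at most $\beta(t)Z$ before $\tau$, with $\beta$ deterministic, then
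\begin{equation}\label{eq:max}
\Prob\Big(\sup_{t\le\tau}Z(t)e^{-\int_0^t\beta}\ge x\Big)\le Z(0)/x .
\end{equation}

\medskip\noindent\textbf{Step 1: The Jacobians.} We claim that
\begin{equation}\label{eq:jac}
|\hat k|+|PK|+\max_j|b^j|\le CQ,\qquad \|\Xi\|_{2p}+\max_j|\chi^j|+\|v\|_p\le o(1)Q .
\end{equation}
By Cauchy--Schwarz, $|PK|\le\|Pu_0\|_2Q$, and likewise for $\hat k=AK$. By \eqref{eq:i1}, $|K|^2\le C_0\theta Q^2$ and
\begin{equation}\label{eq:hess}
|(DG(u^j)-DG(u_0^j))K|\le C_0\delta\theta\|w^j\|_2Q .
\end{equation}
If $J\ge n$, then $|b^j|\le L|K|\le CQ$. If $J<n$, use $\|w^j\|_2\le J^{1/p}R'$ and \eqref{eq:small}. They show that \eqref{eq:hess} is $o(1)Q$ uniformly in $j$, and \eqref{eq:i3} again gives $|b^j|\le CQ$.

In both cases, the quadratic mean of \eqref{eq:hess} over $j$ is at most $C_0\delta\theta R'Q$. Together with \eqref{eq:i3}, this yields $\|\Xi\|_2\le o(1)Q$. Interpolating with $\max_j|\Xi^j|\le CQ$ gives the bound on $\|\Xi\|_{2p}$. Next, $|\chi^j|\le\delta|K|^2\le C_0\delta\theta RQ$. Finally, $\|\Xi r\|_p\le\|\Xi\|_{2p}\|r\|_{2p}$. This proves \eqref{eq:jac}.

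\medskip\noindent\textbf{Step 2: The errors in \eqref{eq:dk}.} For $z=Au$ or $z=Pu$ we have $\|z\|_2\le C_0(1+Y)$. Hence \eqref{eq:qv} and \eqref{eq:jac} imply
\begin{equation}\label{eq:err1}
|F_z|+q_z\le o(1)Q .
\end{equation}
For $z=x_i$, \eqref{eq:split} and \eqref{eq:qv} give
\begin{align*}
|F_{x_i}|&\le|v^i|+(1+\|w_i\|_2)\|v\|_2+o(1)|\kappa_i|,\\
q_{x_i}&\le\sigma|b^i|+o(1)\big(|\kappa_i|+(1+\|w_i\|_2)Q\big).
\end{align*}
Insert $b^i=\hat k+\Xi^i$ and take the $p$-mean over $i$ to obtain
\begin{equation}\label{eq:err2}
\|(F_{x_i})_i\|_p+\|(q_{x_i})_i\|_p\le\sigma|\hat k|+o(1)Q .
\end{equation}
Thus the noise acting on the full gain is not small, but its leading part is proportional to $\hat k$.

\medskip\noindent\textbf{Step 3: Decay of the gain.} The symmetric part of $\hat H$ is at least $(3c-\lambda)I$. By It\^o's formula and Young's inequality, the drift of $|\kappa_z|^p$ is at most
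\begin{multline*}
p(\lambda-3c)|\kappa_z|^p+p|\kappa_z|^{p-1}|F_z|+p^2|\kappa_z|^{p-2}q_z^2\\
\le p(\lambda-2c)|\kappa_z|^p+C(|F_z|^p+q_z^p).
\end{multline*}
By \eqref{eq:err1} and \eqref{eq:err2}, the drifts of $|\hat k|^p$ and $Q^p$ are therefore bounded, respectively, by
\[
p(\lambda-2c)|\hat k|^p+o(1)Q^p\qquad\text{and}\qquad p(\lambda-2c)Q^p+C_1|\hat k|^p+o(1)Q^p .
\]
So $Z=Q^p+\frac{C_1}{pc}|\hat k|^p$ has drift at most $p(\lambda-c)Z$. Since $\kappa_i(0)=(r_0^i-\bar r_0)^T$, we have $Z(0)\le C$. By \eqref{eq:max}, the probability of stopping through (i) is at most $CR^{-p}$.

\medskip\noindent\textbf{Step 4: Moments.} Let $Z=1+Y^p+\|r\|_{2p}^{2p}$. By \eqref{eq:jac}, $|b^j|+|\chi^j|\le CRe^{-ct}$. Thus \eqref{eq:dr} bounds the drift of $\|r\|_{2p}^{2p}$ by $C_Re^{-ct}Z$. Since $\dd w_i^j=\kappa_i\,\dd\xi^j$, H\"older's inequality bounds the drift of $Y^p$ by
\[
pY^{p-1}Q\|r\|_p+p^2Y^{p-2}Q^2\le C_Re^{-ct}Z .
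\]
By \eqref{eq:max}, the probability of stopping through (ii) is at most $C_R(R')^{-p}$.

\medskip\noindent\textbf{Step 5: Comparison with the limit.} Put
\[
E_1=\hat k-k,\quad E_2=PK-PA^TX,\quad E_3=\hat V-V,\quad e=r-r_0-S\zeta,\quad \tilde e=P(u-u_0-A^T\zeta),
\]
and now let
\[
Z=e^{ct}(|E_1|^2+|E_2|^2)+|E_3|^2+\|e\|_2^2+\|\tilde e\|_2^2 .
\]
For $(l,z)=(1,Au)$ and $(l,z)=(2,Pu)$, equation \eqref{eq:dk} gives
\[
\dd E_l=\big(-E_lH-\kappa_z(\hat H-H)+F_z\big)\dd t+\dd M_z .
\]
By \eqref{eq:coerc}, \eqref{eq:jac}, \eqref{eq:err1} and Young's inequality, the drift of $e^{ct}|E_l|^2$ is at most
\[
2\lambda e^{ct}|E_l|^2+C_Re^{-ct}\Delta^2+o(1)e^{-ct}.
\]
By \eqref{eq:dr} and \eqref{eq:jac}, the drift of $\hat V$ differs from $-\hat k\hat V-\hat V\hat k^T+\sigma^2\hat k\hat k^T$ by at most $o(1)e^{-ct}$. Its quadratic variation has density at most $CQ^2\|r\|_2^2/J\le o(1)e^{-2ct}$. Hence the drift of $|E_3|^2$ is at most
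\[
C_R|E_3|\big(|E_1|+e^{-ct}|E_3|\big)+o(1)e^{-ct}.
\]
For the particles we have
\[
\dd e^j=(E_1+\Xi^j)\,\dd\xi^j+(\chi^j-ke^j)\,\dd t,\qquad \dd\tilde e^j=E_2\,\dd\xi^j-PA^TXe^j\,\dd t .
\]
We use \eqref{eq:jac} once more, together with $|E_1|,|E_2|\le e^{-ct/2}\sqrt Z$ and $\Delta^2\le2Z$. Altogether, the drift of $Z$ is at most
\[
\big(2\lambda+C_{R,R'}e^{-ct/2}\big)\big(Z+o(1)\big).
\]
The first factor is integrable on $[0,T)$, and $Z(0)=o(1)$ by \eqref{eq:i2}. Applying \eqref{eq:max} to $Z+o(1)$ shows that $\sup_{t\le\tau}Z\to0$ in probability. In particular, the probability of stopping through (iii) tends to zero.

\medskip\noindent\textbf{Step 6: Conclusion.} We have shown that
\[
\limsup_{n\to\infty}\Prob(\tau<T)\le CR^{-p}+C_R(R')^{-p}.
\]
This is arbitrarily small if first $R$ and then $R'$ is chosen large. Step 5 therefore proves \eqref{eq:part} and the first two parts of \eqref{eq:mom}. For the third part, \eqref{eq:zeta} gives
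\[
\bar r_0+S\bar\zeta(t)=\Phi(t)\Big(\bar r_0+\sigma\int_0^t\Phi^{-1}k\,\dd\bar W\Big).
\]
Here $\Phi$ and $\Phi^{-1}$ are bounded on $[0,T)$, and the integral has total quadratic variation $O(1/J)$.

On the event $\tau=T=\infty$, we have $|K|\le\sqrt{C_0\theta}\,Re^{-ct}$, and each $r^j$ is bounded in time. Both integrals in \eqref{eq:eki} then converge almost surely. \qed

\section{Posterior and minimum-norm solutions}

For a surjective linear map, three constructions agree: projecting a prior sample onto the solution set, applying the noise-free Kalman update to it, and sampling the zero-noise posterior. Under Assumption \ref{ass} they no longer all agree, and we can now tell which of them EKI follows.

Suppose that $PP^T\to\Lambda$ and $PA^T\to\Psi$, and that $V_0=S+N>0$. For $\gamma\ge0$ define
\[
\pi_\gamma=\cN\big(-\Psi(V_0+\gamma I)^{-1}\rho,\ \Lambda-\Psi(V_0+\gamma I)^{-1}\Psi^T\big).
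\]

\begin{theorem}[posterior marginals]\label{thm:post}
Let Assumption \ref{ass} hold.
\begin{itemize}
\item For $\gamma>0$, the posterior law of $Pu$ under noise $\cN(0,\gamma I)$ converges weakly to $\pi_\gamma$. Thus $\pi_0$ is the zero-noise limit of these limiting posteriors.
\item Let $\sigma=0$ and suppose that \eqref{eq:ode} stalls. Then, in probability,
\begin{equation}\label{eq:onestep}
\big\|P\big(u(\infty)-u_0+A^TV_0^{-1}r_0\big)\big\|_2\to0,
\end{equation}
and the empirical law of the $Pu^j(\infty)$ converges weakly to $\pi_0$.
\item Let $\sigma=1$, $SN=NS$ and $N>0$. Let $e_i$ be a common unit eigenvector with $s_i>0$ and $\rho_i\ne0$, and take $P=e_i^TA$. For each $t\in(0,\infty]$, the empirical law of the $Pu^j(t)$ converges in probability to a Gaussian that differs from every $\pi_\gamma$, $\gamma\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
We use \cite[Theorem 2.2]{Cha}. For a scalar $C^2$ function $f$ of a standard Gaussian vector, it bounds the total variation distance between $f$ and the Gaussian with the same mean and variance by
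\[
2\sqrt5\,(\E|\nabla f|^4)^{1/4}(\E\|\nabla^2f\|_{\mathrm{op}}^4)^{1/4}/\operatorname{Var}f .
\]
Apply this to linear combinations of the entries of $Pu$ and $G(u)-y$. Combinations with vanishing variance converge to constants. By the Cram\'er--Wold device, $(Pu,G(u)-y)$ converges in law under the prior to a Gaussian pair $(z,r)$. Its means are $0$ and $\rho$, its covariances are $\Lambda$ and $V_0$, and its cross-covariance is $\Psi$. The likelihood $e^{-|r|^2/(2\gamma)}$ is bounded, positive and continuous, so the first claim follows by Gaussian conditioning.

For $\sigma=0$ we have $r_0^j+S\zeta^j=\Phi r_0^j$. Hence $\zeta^j(\infty)=-V_0^{-1}r_0^j$ by \eqref{eq:naive}, and \eqref{eq:part} gives \eqref{eq:onestep}. The vectors $P(u_0^j-A^TV_0^{-1}r_0^j)$ are independent and identically distributed. They converge in law to $z-\Psi V_0^{-1}r\sim\pi_0$. The law of large numbers proves the second claim.

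The same argument applies for $\sigma=1$. In the notation of the proof of Theorem \ref{thm:limit}, the limit law is that of $e_i^T(a(t)+(\Phi(t)-I)\rho)$. By \eqref{eq:cova} and \eqref{eq:scalar}, its mean and variance are
\[
(\varphi_i-1)\rho_i\qquad\text{and}\qquad s_i\varphi_i+\nu_i(1-\varphi_i+\varphi_i\log\varphi_i).
\]
Those of $\pi_\gamma$ are $(\varphi_*-1)\rho_i$ and $s_i\varphi_*$, where $\varphi_*=(\nu_i+\gamma)/(s_i+\nu_i+\gamma)$. Equal means force $\varphi_i=\varphi_*\in(0,1)$. The ensemble variance is then strictly too large.
\end{proof}

\begin{remark}
The theorem concerns linear functionals of $u$. By Corollary \ref{cor:misfit}, it cannot extend to the nonlinear functional $G(u)$. Formula \eqref{eq:onestep} also shows that, for linear functionals, the entire naive flow amounts to one noise-free Kalman update.
\end{remark}

The next result shows that the failure to fit the data is caused neither by the absence of solutions nor by the subspace property. Its first part parallels the distinction between gradient training and Bayesian inference for wide networks \cite{Lee}. We write $o_\Prob(1)$ for convergence to zero in probability.

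\begin{proposition}[exact solutions]\label{prop:opt}
Let Assumption \ref{ass} hold with $N>0$, and consider one particle $u_0=u_0^1$ with residual $r_0$.
\begin{itemize}
\item With probability tending to one, $G(u)=y$ is solvable. Every solution $u^\dagger$ nearest to $u_0$ satisfies
\[
P(u^\dagger-u_0)=-PA^T\Theta^{-1}r_0+o_\Prob(1),\qquad \Theta:=\E[DG\,DG^T]\ge S+2N-o(1).
\]
If $S\ne0$ and $P=A$, the law of $Pu^\dagger$ does not converge to $\pi_0$.
\item If $S>0$, then with probability tending to one the flow $\dot u=-K(0)(G(u)-y)$ started at $u_0$ converges to an exact solution in the affine span of the initial ensemble.
\end{itemize}
\end{proposition}

\begin{proof}
The centered nonlinear part contains only Hermite polynomials of degree at least two. This gives the bound on $\Theta$. Put $D=DG(u_0)$. The entries of $DD^T$ and $PD^T$ are $C\delta$-Lipschitz in $u_0$. By the Gaussian Poincar\'e inequality, $DD^T=\Theta+o_\Prob(1)$ and $PD^T=PA^T+o_\Prob(1)$.

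Write $G(u_0+v)-y=r_0+Dv+\omega(v)$, where $|\omega(v)|\le\delta|v|^2$. Let $D^+=D^T(DD^T)^{-1}$ and $v_*=-D^+r_0$. With probability tending to one, $v\mapsto v_*-D^+\omega(v)$ maps the unit ball about $v_*$ into itself. A fixed point gives a solution with $v=v_*+o_\Prob(1)$. Any nearest solution therefore has $|v|\le|v_*|+o_\Prob(1)$, and its orthogonal projection $D^+Dv$ equals $v_*+o_\Prob(1)$. Pythagoras' theorem gives $v=v_*+o_\Prob(1)$, which proves the formula.

For $P=A$, every subsequential limit law of $Pu^\dagger$ is that of $z-S\Theta_\infty^{-1}r$, with $\Theta_\infty>V_0$ and $(z,r)$ as in the previous proof. The matrix $SV_0^{-1}$ uniquely minimizes $M\mapsto\tr\Cov(z-Mr)$, and it differs from $S\Theta_\infty^{-1}$. Hence the limit has larger total variance than $\pi_0$.

For the second part, \eqref{eq:i1}--\eqref{eq:i3} and exchangeability give $DK(0)=S+o_\Prob(1)$ and $\delta|K(0)|^2=o_\Prob(1)$. Write $u=u_0+K(0)z$, which lies in the affine span. Then $\dot z=-r$ and $\dot r=-(S+o_\Prob(1)(1+|z|))r$. Let $s>0$ be the smallest eigenvalue of $S$. With probability tending to one, $|r(t)|\le|r_0|e^{-st/2}$ as long as $|z|\le1+2|r_0|/s$. This decay prevents $|z|$ from reaching that bound.
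\end{proof}

\section{The discrete iteration}

With step size $h>0$ and independent standard Gaussian vectors $\omega_l^j$, the iteration of \cite{ILS} reads
\begin{equation}\label{eq:disc}
u_{l+1}^j=u_l^j+K_l\iota_l^j,\qquad \iota_l^j=\hat D_l(-r_l^j+\sigma h^{-1/2}\omega_l^j),\qquad \hat D_l=(\hat V_l+h^{-1}I)^{-1}.
\end{equation}

\begin{theorem}[discrete EKI]\label{thm:disc}
Let Assumption \ref{ass} hold with $SN=NS$ and $N>0$. Fix $h>0$ and $\sigma\in\{0,1\}$. With probability tending to one, all particles in \eqref{eq:disc} converge as $l\to\infty$. The final residuals have mean $\Phi_\infty\rho+o_\Prob(1)$ and covariance $N\Phi_\infty+o_\Prob(1)$. The matrix $\Phi_\infty$ is deterministic and diagonal in the common eigenbasis, with entries
\[
\varphi_i^\infty=\frac{\nu_i}{s_i+\nu_i}\quad(\sigma=0),\qquad\qquad e^{-s_i/\nu_i}\le\varphi_i^\infty\le\frac{\nu_i}{s_i+\nu_i}\quad(\sigma=1).
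\]
\end{theorem}

\begin{proof}
\textbf{Step 1: The limit recursion.} A subscript $+$ denotes the next iterate. Put
\[
D=(V+h^{-1}I)^{-1},\qquad \Pi=(I+hV)^{-1}\big(I-(1-\sigma^2)Dk^T\big).
\]
Starting from $(k,V,\Phi)=(S,S+N,I)$, let
\begin{equation}\label{eq:rec}
k_+=k\Pi,\quad V_+=(I-kD)V(I-kD)^T+\sigma^2h^{-1}kD^2k^T,\quad \Phi_+=(I-kD)\Phi .
\end{equation}
All matrices stay diagonal. In each coordinate $(V-k)_+=(1-kD)(V-k)$, so by induction $V=k+\nu\varphi$ with $k\ge0$ and $\varphi>0$. Set $x=k/(\nu\varphi)$ and $d=hk/(1+h\nu\varphi)$. Then $x_0=s/\nu$, and
\[
\varphi_+=\frac\varphi{1+d},\qquad x-d=\frac x{1+h\nu\varphi},\qquad
x_+=\begin{cases}(x-d)/(1+d),&\sigma=0,\\ x-d,&\sigma=1.\end{cases}
\]
In both cases $\sum_ld_l\le s/\nu$, so $\varphi\ge e^{-s/\nu}$. It follows that $x\to0$ geometrically. For $\sigma=0$ the ratio $\varphi/(1+x)$ is constant. For $\sigma=1$ we have $\sum_ld_l=s/\nu$ and $1/\varphi^\infty=\prod_l(1+d_l)\ge1+s/\nu$. This gives the stated values. Moreover, $\Pi_l\to(I+hN\Phi_\infty)^{-1}$, which is a strict contraction.

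\medskip\noindent\textbf{Step 2: One update.} We use the coordinates and conventions of Section \ref{sec:particles}, with $z_+^j=z^j+\kappa_z\iota^j$ in place of \eqref{eq:passive}. Let $\hat\Pi$ be $\Pi$ evaluated at $(\hat k,\hat V)$. By Step 1 there are $c,c'>0$ and summable $\lambda_l\ge0$ such that $\|\hat\Pi_l\|_{\mathrm{op}}\le e^{\lambda_l-3c}$ whenever $\Delta_l<c'$. Define $\tau$ by \eqref{eq:stop}, with $t=l$ and with threshold $c'$ in (iii).

For $l<\tau$, the bounds on $\hat k,b,\Xi$ in \eqref{eq:jac} hold, because their proof used only the current configuration. Write
\[
r_+^j=r^j+b^j\iota^j+\vartheta^j=r^j+\hat k\iota^j+v^j,\qquad v^j:=\Xi^j\iota^j+\vartheta^j .
\]
The Taylor remainder satisfies $|\vartheta^j|\le\min\{\delta|K|^2|\iota^j|^2,\,2L|K||\iota^j|\}$. The first bound gives $\|v\|_p\le o(1)Q(1+\|\iota\|_{2p}^2)$. Next use the second bound if $J\ge n$, and the first with $|\iota^j|\le J^{1/p}\|\iota\|_p$ if $J<n$. This yields
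\begin{equation}\label{eq:incr}
\|r_+-r\|_{2p}+|Y_+-Y|\le CQ\|\iota\|_{2p}+o(1)Q\|\iota\|_{2p}^2 .
\end{equation}
Here $\|\iota\|_{2p}\le C(\|r\|_{2p}+\|\omega\|_{2p})$, and all moments of $\|\omega\|_{2p}$ are bounded uniformly in $J$.

Expanding the covariance gives $(\kappa_z)_+=\kappa_z\hat\Pi+F_z$, where now
\begin{multline*}
F_z=\cov(z_+,v)+\sigma^2h^{-1}\kappa_z\hat D(\cov(\omega,\omega)-I)\hat D\hat k^T\\
+\sigma h^{-1/2}\big[\cov(z-\kappa_z\hat Dr,\omega)\hat D\hat k^T+\kappa_z\hat D\cov(\omega,r)(I-\hat k\hat D)^T\big].
\end{multline*}
Condition on the past. For a fixed family $a$, the $L^p$ norm of $\cov(a,\omega)$ is at most $C\|a\|_2/\sqrt J$. That of $\cov(\omega,\omega)-I$ is at most $C/\sqrt J$. Hence $F_{Au}$ has conditional $L^p$ norm $o(1)Q$. For $z=x_i$ we use \eqref{eq:split}. The only term that is not small in the $p$-mean over $i$ is $\sigma h^{-1/2}(\omega^i-\bar\omega)^T\hat D\hat k^T$. So $\|(F_{x_i})_i\|_p$ has conditional $L^p$ norm at most $C|\hat k|+o(1)Q$.

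\medskip\noindent\textbf{Step 3: All updates.} Let $\mathsf k_l$ and $\mathsf Q_l$ be the $L^p$ norms of $|\hat k_l|\mathbf 1_{\{l\le\tau\}}$ and $Q_l\mathbf 1_{\{l\le\tau\}}$. By Step 2,
\[
\mathsf k_{l+1}\le e^{\lambda_l-3c}\mathsf k_l+o(1)\mathsf Q_l,\qquad \mathsf Q_{l+1}\le(e^{\lambda_l-3c}+o(1))\mathsf Q_l+C\mathsf k_l .
\]
For a large constant $C'$ and large $n$, each step multiplies $\mathsf Q_l+C'\mathsf k_l$ by at most $e^{\lambda_l-2c}$. Thus $\mathsf Q_l+\mathsf k_l\le Ce^{-2cl}$. By a union bound, stopping through (i) has probability at most $CR^{-p}$.

By \eqref{eq:incr}, the conditional expectation of $1+Y+\|r\|_{2p}$ grows by at most the factor $1+C_Re^{-cl}$ at each step $l<\tau$. The supermartingale maximal inequality bounds the probability of stopping through (ii) by $C_R/R'$.

On $\{l<\tau\}$, Step 2 shows that $(\hat k,\hat V,\bar r)$ follows the recursion \eqref{eq:rec} for $(k,V,\Phi\rho)$ up to $o_\Prob(1)$. By induction, the two triples agree up to $o_\Prob(1)$ for $l\le\min\{l_0,\tau\}$, for every fixed $l_0$. By \eqref{eq:incr} and the bound on $\mathsf k_l$, the expected total variation of either triple over $l_0\le l\le\tau$ is at most $C_{R,R'}e^{-cl_0}$. Letting $l_0\to\infty$ gives convergence in probability uniformly over $l\le\tau$. In particular, stopping through (iii) has vanishing probability.

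Now choose $R$ and then $R'$ large. On $\{\tau=\infty\}$ the series $\sum_l|K_l||\iota_l^j|$ converges almost surely, so every particle has a limit.
\end{proof}

\section{Conclusions and outlook}

For high-dimensional maps with small second derivative, EKI is governed by the covariances of the linear and the nonlinear part of the forward map. When these commute and the latter is nondegenerate, naive and stochastic EKI both stop short of the data, and the roles assigned to them by the linear theory are exchanged. Naive EKI recovers linear marginals of the zero-noise posterior. Stochastic EKI is biased for these marginals but fits the data better: it retains the fraction $e^{-s/\nu}$ of the mean residual instead of $\nu/(s+\nu)$.

Some questions remain open. For general noncommuting $S$ and $N$, our description holds on bounded time intervals. Its extension to $t=\infty$ requires stalling, which we have proved for $S<N$ and near the stalling commuting pairs. We do not know whether it holds for all $N>0$ and $\sigma\le1$. Our limits are taken with $m$, $S$ and $N$ fixed, and we have not quantified how large $n$ and $J$ must be to resolve a very small value of $e^{-s/\nu}$. Finally, the regime in which the number of observations is comparable to $J$ is not covered.

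\appendix
\section{Auxiliary derivations}

\begin{lemma}[existence and covariance dynamics]\label{lem:ito}
System \eqref{eq:eki} has a unique global solution, and \eqref{eq:dk} and \eqref{eq:qv} hold.
\end{lemma}

\begin{proof}
The coefficients are locally Lipschitz. The process $\tr\cov(u,u)$ has drift
\[
-\big(2-\sigma^2(1-1/J)\big)|K|^2\le0,
\]
so it is almost surely bounded up to the explosion time. The same is true of $|K|\le L\tr\cov(u,u)$. While $K$ is bounded, the coefficients of \eqref{eq:eki} grow at most linearly. Hence there is no explosion.

By \eqref{eq:passive} and \eqref{eq:dr}, the three terms in It\^o's product rule for $\kappa_z$ are
\begin{align*}
\cov(\dd z,r)&=-\kappa_z\hat V\dd t+\sigma\kappa_z\cov(\dd W,r),\\
\cov(z,\dd r)&=\big(-\kappa_z\hat k^T+\cov(z,v)\big)\dd t+\sigma\cov(z,b\,\dd W),\\
\cov(\dd z,\dd r)&=\sigma^2(1-1/J)\,\kappa_z\bar b^T\dd t .
\end{align*}
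Since $\bar b=\hat k+\bar\Xi$ and $1-\sigma^2=\alpha-1$, their sum is \eqref{eq:dk}. Independence of the $W^j$ gives \eqref{eq:qv}.
\end{proof}

\begin{lemma}[initial ensemble]\label{lem:init}
Under Assumption \ref{ass}, there are $C_0$ and $\eps_n\to0$ such that \eqref{eq:i1}--\eqref{eq:i3} hold with probability tending to one.
\end{lemma}

\begin{proof}
A standard Gaussian $n\times J$ matrix has operator norm at most $\sqrt n+2\sqrt J$ with probability at least $1-e^{-J/2}$ \cite{DS}. This gives the bound on $\cU$, and also $\max_j|u_0^j|\le\sqrt n+2\sqrt J$. By Gaussian concentration, all moments of $r_0^j$, $Au_0^j$ and $Pu_0^j$ are bounded uniformly in $n$. Chebyshev's inequality and $\E[uG(u)^T]=A^T$ then give the rest of \eqref{eq:i1}, as well as \eqref{eq:i2}.

Fix a row index, and let $d_j\in\R^n$ be that row of $DG(u_0^j)-A$. The $d_j$ are independent and centered, with $|d_j|\le2L$. The Gaussian Poincar\'e inequality gives $\Cov(d_j)\le\delta^2I$. Consider the Gram matrix $(\langle d_i,d_j\rangle/J)_{i,j}$. Its diagonal part has operator norm at most $4L^2/J$. Its off-diagonal part has expected squared Frobenius norm at most $\E\langle d_1,d_2\rangle^2\le4L^2\delta^2$. Therefore, by \eqref{eq:small},
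\[
\theta\,\E\Big\|\frac1J\sum_jd_jd_j^T\Big\|_{\mathrm{op}}\le\frac{4L^2\theta}J+2L\delta\theta\to0 .
\]
Combined with the bound on $\cU$, this proves the first part of \eqref{eq:i3}.

For $J\ge n$, the second part follows from the bound on $\cU$. For $J<n$, we separate the term $i=j$ in $\cU a$:
\[
|DG(u_0^j)\,\cU a|\le\Big(\frac1J\sum_{i\ne j}|DG(u_0^j)u_0^i|^2\Big)^{1/2}\|a\|_2+3L\sqrt n\,J^{1/p-1}\|a\|_p .
\]
Given $u_0^j$, the sum is stochastically dominated by $L^2$ times a chi-squared variable with $mJ$ degrees of freedom. It exceeds $4mL^2J$ with probability at most $e^{-J/2}$. A union bound over $j$, together with \eqref{eq:small}, completes the proof.
\end{proof}

\end{document}
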